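\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title{Existence of traveling wave solutions of the electrophoresis equations in electric fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A charged rigid particle $K$ that moves steadily through an unbounded binary electrolyte is described by the Stokes--Poisson--Nernst--Planck system
\[
\begin{cases}
\nabla\cdot(\nabla c_i+\nu_ic_i\nabla\phi-\alpha_ic_iu)=0,\quad i=1,2,\\
-\Delta\phi=\kappa(c_1-c_2),\\
-\Delta u+\nabla p=-\kappa(c_1-c_2)\nabla\phi,\quad \nabla\cdot u=0,
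\end{cases}
\qquad x\in\R^3\setminus K.
\]
Here $c_1,c_2$ are the ionic concentrations, $\phi$ is the electric potential, and $u$ is the fluid velocity relative to the particle. The field $E$ at infinity is given. The speed $U$ of the particle is unknown, and the total force on the particle must vanish.

This problem has been treated by linearization, formal asymptotics and computation. We prove that, for a body of revolution aligned with the field, it has a smooth solution for every field strength, every smooth axisymmetric surface charge, and all Debye lengths, valences and diffusivities. Every axisymmetric solution satisfies
\[
c_i\le C,\qquad |U|\le C(1+|E|),
\]
with $C$ independent of $E$. If $K$ is the unit ball and has total charge $Q$, the solutions can be chosen so that
\[
\lim_{|E|\to\infty}\frac{U}{E}=\frac{Q}{6\pi},\qquad \lim_{|E|\to\infty}\|c_1-c_2\|_{L^2}=0 .
\]
Thus a strong field removes the ion cloud and restores the unscreened mobility, whatever the Debye length. This is the Stotz--Wien effect.
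\end{abstract}

\section{Introduction}

The motion of a charged particle through an electrolyte under an applied electric field is called electrophoresis. Its theory goes back to Smoluchowski \cite{Smo}, H\"uckel \cite{Huc} and Henry \cite{Hen}. The standard model (see \cite{OBWh,Sav}) couples the Nernst--Planck equations for the ions to the Poisson equation for the potential and the Stokes equations for the solvent. A steady motion with velocity $Ue_3$, where $e_3=(0,0,1)$, is a traveling wave of this model. In the frame of the particle, and in dimensionless variables, it solves
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot(\nabla c_i+\nu_ic_i\nabla\phi-\alpha_ic_iu)=0,\quad i=1,2, & x\in\Omega,\\
-\Delta\phi=\kappa\rho,\quad \rho:=c_1-c_2, & x\in\Omega,\\
-\Delta u+\nabla p=-\kappa\rho\nabla\phi,\quad\nabla\cdot u=0, & x\in\Omega.
\end{cases}
\end{equation}
Here $K$ is the particle and $\Omega=\R^3\setminus K$. Each concentration $c_i$ is divided by its bulk value. The constants $\nu_1>0>\nu_2$ are the valences, $\alpha_1,\alpha_2>0$ are the inverse diffusivities, and $\kappa>0$ determines the Debye length $(\kappa(\nu_1-\nu_2))^{-1/2}$.

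As in \cite{TMKB}, the particle is impermeable and nonpolarizable, and it carries a fixed surface charge density $\sigma$. If $n$ is the unit normal pointing into $\Omega$, the boundary conditions are
\begin{equation}\label{bc}
\partial_nc_i+\nu_ic_i\partial_n\phi=0,\qquad \partial_n\phi=-\sigma,\qquad u=0\qquad\text{on }\partial K,
\end{equation}
and
\begin{equation}\label{infty}
c_i\to1,\qquad\nabla\phi\to-Ee_3,\qquad u\to-Ue_3\qquad\text{as }|x|\to\infty.
\end{equation}
The number $E$ is given and $U$ is unknown. The problem is closed by the balance of the viscous and electric forces,
\begin{equation}\label{force}
\int_{\partial K}\Big(\nabla u+\nabla u^T-pI+\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2I\Big)n\,dS=0.
\end{equation}

For weak fields one linearizes about the equilibrium at $E=0$. This gives a speed proportional to $E$, which was computed for a sphere by O'Brien and White \cite{OBWh}. In stronger fields the dependence on $E$ is nonlinear (see the review \cite{Kha22} and the experiments \cite{TMKB}). For thin Debye layers, formal expansions predict a correction of order $E^3$ and a regime in which $U$ grows like $E^{3/2}$ (see \cite{ScYa,SZYY}).

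Stotz \cite{Sto} observed that the mobility $U/E$ increases and then saturates in very strong fields. The accepted explanation, called the Stotz--Wien effect, is that the field strips the screening cloud of ions from the particle. The mobility of the unit sphere should then approach H\"uckel's unscreened value $Q/6\pi$, where
\[
Q=\int_{\partial K}\sigma\,dS .
\]
Khair \cite{Kha18} derived this behavior in the Debye--H\"uckel approximation for thick Debye layers. The computations of Cobos and Khair \cite{CoKh} for moderately charged spheres indicate that it holds for the full equations at any Debye length.

These studies take the solvability of the equations for granted. As far as we know, existence for \eqref{main}--\eqref{force} with $E\ne0$ and $\sigma\not\equiv0$ has not been proved, even for a uniformly charged sphere. In this paper we prove it without any smallness assumption, and we establish the strong field limit.

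We write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$, and $B_T$ is the open ball of radius $T$ about the origin. A set, function or vector field is \emph{axisymmetric} if it is invariant under all orthogonal maps that fix $e_3$. In particular, axisymmetric flows have no swirl, and they exert no torque on the particle. We assume throughout that $K\subset\overline{B_1}$ is the closure of a smooth axisymmetric domain, that $\Omega$ is connected, and that $\sigma\in C^\infty(\partial K)$ is axisymmetric.

By a \emph{traveling wave solution} we mean an axisymmetric solution $(c_1,c_2,\phi,u,p,U)$ of \eqref{main}--\eqref{force} that is smooth on $\overline\Omega$ and has $c_1,c_2>0$. No rate of convergence is assumed in \eqref{infty}. We denote the norms of $L^q$ and weak $L^q$ by $\|\cdot\|_q$ and $\|\cdot\|_{q,\infty}$. The letter $C$ denotes constants that depend only on $K,\sigma,\kappa,\nu_i,\alpha_i$, and never on $E$.

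Our first two theorems are a priori estimates.

\medskip
\noindent{\bf Theorem A.} {\it Every traveling wave solution satisfies $c_i\le C$, $|c_i-1|\le C/r$, and
\[
\|c_i-1\|_{3,\infty}+\|\rho\|_{3/2,\infty}\le C,\qquad \|\nabla u\|_\infty+\|\nabla u\|_{3,\infty}\le C(1+|E|).
\]}

\noindent{\bf Theorem B.} {\it There is a function $\varpi:[1,\infty)\to[0,\infty)$, independent of $E$, such that $\varpi(R)\to0$ as $R\to\infty$ and every traveling wave solution satisfies
\begin{equation}\label{modulus}
|u(x)+Ue_3|\le(1+|E|)\,\varpi(R)\qquad\text{whenever } r\ge R\ge1.
\end{equation}
Moreover,
\begin{equation}\label{speed}
|U|+\|u\|_\infty\le C(1+|E|).
\end{equation}}

\noindent{\bf Remark 1.} By \eqref{speed}, the superlinear laws mentioned above can describe axisymmetric steady motion only in a bounded range of $E$, once the particle and the electrolyte are fixed.

\medskip
The main results are the next two theorems. Let $w$ be the Stokes flow in $\Omega$, with no body force, that vanishes on $\partial K$ and tends to $e_3$ at infinity.

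\medskip
\noindent{\bf Theorem C.} {\it For all $K,\sigma,\kappa,\nu_i,\alpha_i$ as above and every $E\in\R$, problem \eqref{main}--\eqref{force} has a traveling wave solution.}

\medskip
\noindent{\bf Theorem D.} {\it Let $K=\overline{B_1}$, and let $\sigma,\kappa,\nu_i,\alpha_i$ be arbitrary.
\begin{itemize}
\item[(1)] One can choose a traveling wave solution for each $E$ in such a way that, as $|E|\to\infty$,
\begin{equation}\label{wien}
\frac UE\to\frac Q{6\pi},\qquad \Big\|\frac uE+\frac Q{6\pi}w\Big\|_{W^{1,\infty}(\Omega)}\to0,\qquad \|\rho\|_2+\|c_i-1\|_6\to0 .
\end{equation}
\item[(2)] There is $t_0>0$ such that, if $\sigma$ is replaced by $t\sigma$ and $Q$ by $tQ$ with $0\le t\le t_0$, then \eqref{wien} holds for every choice of traveling wave solutions.
\end{itemize}}

\noindent{\bf Remark 2.}
\begin{description}
\item[(i)] We do not prove uniqueness or stability. For large $\sigma$ we do not know whether there are other solutions that violate \eqref{wien}.
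\item[(ii)] The proofs use the axial symmetry, the absence of inertia, and the fact that there are exactly two ionic species.
\end{description}

The main difficulty is at infinity. We truncate the ionic equations at $|x|=L$, freeze the charge density, and find a fixed point by degree theory. Theorem A holds uniformly in $L$. However, a bound for $\nabla u$ in $L^{3,\infty}$ is invariant under dilations and allows $u$ to grow logarithmically. It does not bound the speeds $U$ of the approximations, and it does not show that their limit has a velocity at infinity. Nor does a Coulomb force of size $|E\rho|$ with $\rho\in L^{3/2,\infty}$ give a bound for the Dirichlet integral of $u$.

Theorem B, which is also uniform in $L$, closes this gap. Its proof has three steps.
\begin{itemize}
\item Far from the particle, the two concentrations are almost equal and almost constant along streamlines. A maximum principle then shows that nearly all the charge lies where the stream function is small.
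\item In a large scale limit, the charge therefore lies where the fluid is at rest. This makes $|\curl u|/r$ subharmonic in $\R^5$ and yields a Liouville theorem.
\item The Liouville theorem gives no rate. The first step gives a power rate wherever the velocity stays away from zero. We combine the two by summing along geodesics of the hyperbolic metric of the meridian half-plane.
\end{itemize}

There is a substantial rigorous theory of the same equations in bounded domains; see \cite{BoFiSa,CoIg,Sch} for the evolution problem. Two works are closest to ours. Bedin and Thompson \cite{BeTh} proved local in time existence of weak solutions for a charged particle in a bounded container. Constantin, Ignatova and Lee \cite{CoIgLe2} constructed nonequilibrium steady states for two species in a bounded domain with Dirichlet data. The behavior at infinity does not arise in either setting.

Several of our tools are known. The favorable sign of the charge term for two species, and the resulting maximum principle, are used for example in \cite{CoIgLe1,CoIgLe2}. The derivation of weak $L^q$ bounds from truncated energies is from \cite{BBGGPV}, and the argument for subharmonicity is that of Kato's inequality \cite{Kat}. Exhaustion by bounded domains is due to Leray \cite{Ler}. For planar Navier--Stokes flows it leads to a similar question about the velocity at infinity (see \cite{Ami,GiWe}). Our use of level curves is in the spirit of \cite{Ami,KoPiRu} and of the Prandtl--Batchelor theorem \cite{Bat}.

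Section 2 introduces the truncated system and proves Theorem A. Section 3 studies the velocity far from the axis and proves Theorem B. Section 4 contains the proofs of Theorems C and D.

\section{Estimates for the full and the truncated systems}

This section proves Theorem A for a family of problems with parameters $E\in\R$, $L\in[2,\infty]$ and $t\in[0,1]$. We replace $\sigma$ by $t\sigma$ in \eqref{bc}. If $L<\infty$, we impose the first line of \eqref{main} only in $\Omega_L=\Omega\cap B_L$, and we require
\[
c_1=c_2=1\qquad\text{for }|x|\ge L.
\]
All the other equations and conditions are unchanged. We put $\Omega_\infty=\Omega$.

An \emph{admissible solution} with parameters $(E,L,t)$ is an axisymmetric solution of this problem such that $0<c_i\in C(\overline\Omega)\cap C^2(\overline{\Omega_L})$, $\phi,u\in C^2(\overline\Omega)$ and $p\in C^1(\overline\Omega)$. These are local regularity conditions. By elliptic regularity, the admissible solutions with $L=\infty$ and $t=1$ are the traveling wave solutions. In Sections 2 and 3, all constants are independent of $(E,L,t)$ and of the solution.

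Put $a_i=c_i-1$, and extend $\rho$ and $u$ by zero to $K$. Integrals involving $a_i$ are taken over $\Omega$.

\begin{tm}\label{ion-thm}
Every admissible solution satisfies
\begin{equation}\label{ion1}
c_i\le C,\qquad \|\nabla a_i\|_2^2+\|\rho\|_2^2\le Ct\int_{\partial K}|\rho|\,dS\le Ct,
\end{equation}
\begin{equation}\label{ion2}
\|a_i\|_{3,\infty}+\|\nabla a_i\|_{3/2,\infty}+\|\rho\|_{3/2,\infty}\le C,\qquad |a_i|\le C/r.
\end{equation}
Moreover, if $J\subset\R$ is a finite union of compact intervals and $[a_1,a_2]$ denotes the segment with endpoints $a_1$ and $a_2$, then
\begin{equation}\label{level}
\sum_i\int_{\{a_i\in J\}}|\nabla a_i|^2+\int_{\{[a_1,a_2]\subset J\}}\rho^2\le C|J|.
\end{equation}
\end{tm}

We will use the inequality $\int_S|f|\le C\|f\|_{q,\infty}|S|^{1-1/q}$ for $q>1$. We also recall the following fact (see \cite[Chapter II]{Gal}). If $\nabla f\in L^2(\Omega)$, there is a unique constant $f_\infty$ with $f-f_\infty\in L^6(\Omega)$, and
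\begin{equation}\label{sob}
\|f-f_\infty\|_6+\|f-f_\infty\|_{L^4(\partial K)}\le C\|\nabla f\|_2 .
\end{equation}
The proof of Theorem \ref{ion-thm} rests on the next lemma, in which neither $E$ nor $u$ appears.

\begin{lem}\label{basic}
Consider an admissible solution.
\begin{itemize}
\item[(1)] If $G$ is continuous, piecewise $C^1$ and nondecreasing, and $G(1)=0$, then
\begin{equation}\label{G}
\sum_i\frac1{|\nu_i|}\int_\Omega\frac{G'(c_i)}{c_i}|\nabla c_i|^2+\kappa\int_\Omega\rho\,\big(G(c_1)-G(c_2)\big)\le-t\int_{\partial K}\sigma\big(G(c_1)-G(c_2)\big).
\end{equation}
\item[(2)] Let $O$ be a bounded open set with $\overline O\subset\Omega$, and let $I$ be a compact interval. If both $c_1$ and $c_2$ take values in $I$ on $\partial O$, then they do so in $O$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose first that $G$ vanishes near $1$, and let $g(s)=\int_1^sG'(\tau)\tau^{-1}d\tau$. Then $g(c_i)$ has compact support in $\overline\Omega\cap B_L$, and $c_i\nabla g(c_i)=\nabla G(c_i)$. Test the equation for $c_i$ with $g(c_i)/|\nu_i|$ and add. Since $\int u\cdot\nabla G(c_i)=0$, we get
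\[
\sum_i\frac1{|\nu_i|}\int_\Omega\frac{G'(c_i)}{c_i}|\nabla c_i|^2+\int_\Omega\nabla\phi\cdot\nabla\big(G(c_1)-G(c_2)\big)=0.
\]
Integration by parts gives \eqref{G} with equality. For general $G$, replace $G'(s)$ by $G'(s)1_{\{|s-1|>\ep\}}$ and let $\ep\to0$. The integrands on the left are nonnegative and increase to their limits.

(2) Let $I=[s_-,s_+]$. If $\overline O\not\subset B_L$, then $\partial O$ contains a point with $|x|\ge L$, and so $1\in I$. Take $G(s)=(s-s_+)_+$, and let $g$ be the primitive of $G'(s)/s$ that vanishes on $I\cap(0,\infty)$. Then $g(c_i)$ vanishes on $\partial(O\cap B_L)$. The computation above, carried out in $O\cap B_L$, has no boundary term. It gives $\nabla(c_i-s_+)_+=0$, so $c_i\le s_+$ in $O$. The choice $G(s)=-(s_--s)_+$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ion-thm}]
Let $X$ be a smooth compactly supported vector field with $X\cdot n=\sigma$ on $\partial K$. By cutting it off close to $\partial K$, we can make $\|X\|_3$ as small as we wish. Inequality \eqref{G} with $G(s)=s-1$ gives
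\begin{equation}\label{first}
\sum_i\frac4{|\nu_i|}\|\nabla\sqrt{c_i}\|_2^2+\kappa\|\rho\|_2^2\le-t\int_{\partial K}\sigma\rho=t\int_\Omega(\rho\,\nabla\cdot X+X\cdot\nabla\rho).
\end{equation}
The right side is at most
\[
\|\rho\|_2\|\nabla\cdot X\|_2+2\sum_i\big(\|X\|_2+\|X\|_3\|\sqrt{c_i}-1\|_6\big)\|\nabla\sqrt{c_i}\|_2.
\]
By \eqref{sob}, a small enough $\|X\|_3$ yields $\|\nabla\sqrt{c_i}\|_2\le C$.

Next let $f_i=\max\{c_i,1\}$ and $I_k=\sum_i\int_{\partial K}f_i^k$ for $k\ge1$. By \eqref{sob}, $I_1\le C$. Inequality \eqref{G} with $G(s)=(s^k-1)_+$ gives $\sum_i\|\nabla f_i^{k/2}\|_2^2\le CkI_k$. Hence $I_{2k}^{1/2}\le CkI_k$, again by \eqref{sob}. Iterating over $k=1,2,4,\dots$, we find a constant $M\ge1$ with $c_i\le M$ on $\partial K$. The choice $G(s)=(s-M)_+$ then gives $c_i\le M$ in $\Omega$. Together with \eqref{first}, this proves \eqref{ion1}.

To obtain \eqref{level}, take $G'(s)=1_J(s-1)$ and note that $|G|\le|J|$.

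Now let $J=[-\lambda,\lambda]$, and apply \eqref{sob} to the truncation of $a_i$ at $\pm\lambda$. We get $\lambda^2|\{|a_i|>\lambda\}|^{1/3}\le C\lambda$, that is, $\|a_i\|_{3,\infty}\le C$. Using \eqref{level} once more,
\[
|\{|\rho|+|\nabla a_1|+|\nabla a_2|>s\}|\le C\lambda^{-3}+C\lambda s^{-2}.
\]
The choice $\lambda=s^{1/2}$ gives the other two weak bounds in \eqref{ion2}.

It remains to prove $|a_i|\le C/r$ at a point $(r,z)$ with $r\ge4$. In the meridian plane, consider the disc of radius $r/2$ about this point. It generates a solid torus of volume at most $Cr^3$. By the weak bounds, the planar integral of $\sum_i(|a_i|/r+|\nabla a_i|)$ over the disc is at most $C$. So the integral of this function over some concentric circle, of radius between $r/4$ and $r/2$, is at most $C/r$. On that circle $|a_1|,|a_2|\le C/r$. Lemma \ref{basic}(2) gives the same bound at the center.
\end{proof}

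We turn to the potential and the velocity. We use the following classical facts about exterior problems (see \cite[Chapter 6]{GiTr} and \cite[Chapters IV and V]{Gal}). The norm of $C^{1/2}$ includes the supremum norm.
\begin{itemize}
\item For $g\in C^{1/2}(\partial K)$ there is a harmonic function $\psi$ in $\Omega$, unique up to a constant, with $\partial_n\psi=g$ and $\nabla\psi\to0$ at infinity. Both $\|\nabla\psi\|_{C^{1/2}}$ and $\sup(1+|x|)^2|\nabla\psi|$ are at most $C\|g\|_{C^{1/2}}$.
\item For $g\in C^{1,1/2}(\partial K)$ there is a unique Stokes flow $(u,p)$ in $\Omega$ that equals $g$ on $\partial K$ and vanishes at infinity. Both $\|\nabla u\|_{C^{1/2}}$ and $\sup(1+|x|)^2(|\nabla u|+|p|)$ are at most $C\|g\|_{C^{1,1/2}}$. A Stokes flow in $\Omega$ that is $o(|x|)$ tends to a constant at infinity.
\item The flow $w$ exerts a force $\beta e_3$ on $K$, with $\beta>0$. For the unit ball, $\beta=6\pi$.
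\end{itemize}

Let $\phi_*$ be the harmonic function in $\Omega$ with $\partial_n\phi_*=0$ and $\phi_*-z\to0$ at infinity. Put $H=\nabla\phi_*$, so that $H=e_3+O(|x|^{-3})$. Let $\mathcal N=1/(4\pi|x|)$, let $\mathcal S$ be the fundamental tensor of the Stokes system, and let $\mathcal K=\nabla(\mathcal Se_3)$. Then $|\mathcal K|\le C|x|^{-2}$. Finally, set
\[
v=\frac u{1+|E|},\qquad\lambda_E=\frac{\kappa E}{1+|E|}.
\]

\begin{lem}\label{fields}
For every admissible solution, the function $\psi=\phi+E\phi_*$ and the velocity satisfy
\begin{equation}\label{field1}
\|\nabla\psi\|_{C^{1/2}(\Omega)}+\|\nabla\psi\|_{3,\infty}+\|\nabla v\|_{C^{1/2}(\Omega)}+\|\nabla v\|_{3,\infty}\le C,
\end{equation}
\begin{equation}\label{field2}
\|\nabla v-\lambda_E\,\mathcal K*\rho\|_{L^2(\R^3)}\le C,
\end{equation}
\begin{equation}\label{field3}
\big\|\nabla\big(u+\beta^{-1}tQE\,w\big)\big\|_{L^\infty(\Omega)}\le C(1+|E|)\|\rho\|_2^{1/3}.
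\end{equation}
\end{lem}

\begin{proof}
For bounded $f\in L^{3/2,\infty}(\R^3)$, define the Newton and Stokes potentials of $f$ with the kernels $\mathcal N(x-y)-\mathcal N(y)$ and $\mathcal S(x-y)-\mathcal S(y)$. Their gradients are bounded by $C\|f\|_{3/2,\infty}$ in $L^{3,\infty}$. By the H\"older, Calder\'on--Zygmund and Morrey inequalities, they are also bounded by $C(\|f\|_2+\|f\|_6)$ in $C^{1/2}$. Hence the gradients tend to zero at infinity, and the potentials are $o(|x|)$.

Put $\eta=\|\rho\|_2+\|\rho\|_6$. By \eqref{ion1}, $\eta\le C\|\rho\|_2^{1/3}\le C$. Let $\psi_0$ be the decaying harmonic function with $\partial_n\psi_0=-\sigma$. Then $\psi-t\psi_0$ is the Newton potential of $\kappa\rho$ plus a harmonic correction of its Neumann data. Therefore
\[
\|\nabla(\psi-t\psi_0)\|_{C^{1/2}}\le C\eta,\qquad\|\nabla\psi\|_{3,\infty}\le C.
\]
The Maxwell stress of the harmonic function $-E\phi_*+t\psi_0$ is divergence free. Evaluating its flux on large spheres, we find that it exerts the force $tQEe_3$. So the electric force in \eqref{force} is $tQEe_3+O((1+|E|)\eta)$.

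Let $u_1$ be the Stokes potential of $f=-\kappa\rho\nabla\phi$. Let $u_2$ be the decaying Stokes flow that equals $-u_1$ on $\partial K$. Since $|f|\le C(1+|E|)|\rho|$, we have $\|\nabla u_1\|_{3,\infty}\le C(1+|E|)$ and
\[
\|\nabla u_1\|_{C^{1/2}}+\|\nabla u_2\|_{C^{1/2}}+\sup(1+|x|)^2|\nabla u_2|\le C(1+|E|)\eta.
\]
The difference $u-u_1-u_2$ is an axisymmetric Stokes flow that vanishes on $\partial K$ and is $o(|x|)$. So it equals $\lambda w$ for some $\lambda\in\R$. The flow $u_1$ exerts no net force on $K$, because $f=0$ in $K$. The force exerted by $u_2$ is $O((1+|E|)\eta)$. Thus \eqref{force} gives
\[
|\lambda\beta+tQE|\le C(1+|E|)\eta.
\]
This proves \eqref{field1} and \eqref{field3}.

For \eqref{field2}, write $f=\kappa E\rho e_3+f_1$, where $f_1=\kappa\rho(E(H-e_3)-\nabla\psi)$. The function $\rho$ is bounded in $L^{12/7}$, and $H-e_3$ and $\nabla\psi$ are bounded in $L^4$. Hence $\|f_1\|_{6/5}\le C(1+|E|)$. By the Hardy--Littlewood--Sobolev inequality, $\|\nabla\mathcal S*f_1\|_2\le C(1+|E|)$. The same $L^2$ bound holds for $\nabla u_2+\lambda\nabla w$ in $\Omega$ and for $\nabla u_1$ in $K$.
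\end{proof}

\begin{proof}[Proof of Theorem A]
Combine \eqref{ion1}, \eqref{ion2} and \eqref{field1}, with $L=\infty$ and $t=1$.
\end{proof}

\section{Behavior of the velocity far from the axis}

The aim of this section is the following result, which contains Theorem B.

\begin{tm}\label{far-thm}
Estimates \eqref{modulus} and \eqref{speed} hold for all admissible solutions, with $\varpi$ and $C$ independent of $(E,L,t)$.
\end{tm}

We prepare its proof with four lemmas. Identify the half-plane $\Pi=\{(r,z):r>0\}$ with $\{x_1>0,\ x_2=0\}$, and let $d$ be the distance of the hyperbolic metric $(dr^2+dz^2)/r^2$. Write $v_r$ and $v_3$ for the radial and axial components of $v$. For $\xi=(r,z)\in\Pi$, define
\[
N(\xi)=\frac1{r^2}\int_{|x-ze_3|<3r}|\nabla v|\,dx,\qquad\delta(\xi)=\frac1r\int_{|x-ze_3|<r}|\rho|\,dx.
\]
By \eqref{ion2} and \eqref{field1}, $N\le C$ and $\delta\le C$.

\begin{lem}\label{osc-lem}
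If $\xi=(r,z)\in\Pi$ and $d(\xi,\xi')\le1$, then
\begin{equation}\label{osc}
|v(\xi')-v(\xi)|+|v_r(\xi)|\le CN(\xi)^{1/10},
\end{equation}
\begin{equation}\label{Ndelta}
N(\xi)\le Cr^{-1/2}+C\sum_{j\ge0}2^{-j}\delta(2^jr,z).
\end{equation}
\end{lem}

\begin{proof}
Both \eqref{osc} and the norm $\|\nabla v\|_{3,\infty}$ are invariant under dilations and axial translations. So we may prove \eqref{osc} at $\xi=(1,0)$. The closed hyperbolic unit disc about this point is a compact Euclidean disc in $\Pi\cap B_3$. Interpolation between $L^1$ and $L^{3,\infty}$ gives $\|\nabla v\|_{L^{5/2}(B_3)}\le CN(\xi)^{1/10}$. Morrey's inequality in two dimensions then bounds the oscillation of $v$ on the disc. The bound for $v_r$ follows because $|v_r|/r\le|\nabla v|$.

For \eqref{Ndelta}, use \eqref{field2}. The $L^2$ error contributes at most $Cr^{-1/2}$. For the convolution, use $\int_{B_3}|y-y'|^{-2}dy\le C(1+|y'|)^{-2}$ and decompose into dyadic shells.
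\end{proof}

Given $\xi=(R,z_0)$ with $R\ge1$, we rescale by $x=z_0e_3+Ry$ and put
\[
A_i(y)=Ra_i(x),\qquad P(y)=R^2\rho(x),\qquad V(y)=\frac{v(x)}{1+|v(\xi)|}.
\]
When dealing with these functions, we let $(r,z)$ denote the cylindrical coordinates of $y$. The stream function of $V$ is
\[
\Psi(r,z)=\int_0^rV_3(s,z)\,s\,ds,\qquad\nabla^\perp\Psi:=(-\partial_z\Psi,\partial_r\Psi)=r(V_r,V_3).
\]
Estimates \eqref{ion2} and \eqref{level} hold for $(A_i,P)$ with the same constants. In particular $|A_i|\le C/r$, and so \eqref{level} gives
\begin{equation}\label{L2}
\int_{\{r>s\}}\big(|\nabla A_i|^2+P^2\big)\,dy\le C/s\qquad\text{for all } s>0.
\end{equation}
Also $\|\nabla V\|_{3,\infty}\le C$. By \eqref{osc} we have $|V|\le C(1+d(\cdot,(1,0)))$, and therefore
\begin{equation}\label{log}
|V|+r^{-2}|\Psi|\le C\big(1+|\log r|+\log(1+|y|)\big).
\end{equation}

The next lemma is the central estimate. It shows that little charge lies where the stream function is not small.

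\begin{lem}\label{key}
There is $\gamma\in(0,1)$ such that, for all $T\ge1$ and $R\ge1$,
\[
\int_{B_T\cap\{|\Psi|>R^{-\gamma}\}}|P|\,dy\le C_TR^{-\gamma}.
\]
\end{lem}

\begin{proof}
We may assume that $R$ is large. Let $\Lambda\ge T$ be a large number with $4\Lambda^2\le R$, to be chosen at the end. We write $X\preceq Y$ if $X\le\Lambda^kY$ for an absolute constant $k$ and all sufficiently large $\Lambda$. Consider the convex planar sets
\[
\mathcal D=\{r\ge\Lambda^{-1},\ |y|\le\Lambda^{3/2}\},\qquad\mathcal D'=\{r\ge(2\Lambda)^{-1},\ |y|\le2\Lambda^{3/2}\}.
\]
They do not meet the rescaled particle, which lies in $\{r\le1/R\}$. Norms over these sets refer to the measure $dr\,dz$. By \eqref{L2}, \eqref{log} and the bound for $\nabla V$,
\begin{equation}\label{poly}
\|\nabla A_i\|_{L^2(\mathcal D')}+\|P\|_{L^2(\mathcal D')}+\|\nabla\Psi\|_{L^\infty(\mathcal D')}+\|\nabla^2\Psi\|_{L^2(\mathcal D')}\preceq1.
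\end{equation}
We also need one bound with a precise exponent. The part of $\mathcal D'$ where $s\le r\le2s$ generates a solid of volume at most $Cs^2\Lambda^{3/2}$. Summing over $s=2^j/(2\Lambda)$, $j\ge0$, and using $\|\nabla A_1\|_{3/2,\infty}\le C$, we get
\begin{equation}\label{sublinear}
\|\nabla A_1\|_{L^1(\mathcal D')}\le C\sum_ss^{-1}(s^2\Lambda^{3/2})^{1/3}\le C\Lambda^{5/6}.
\end{equation}

\noindent{\bf Step 1.} We show that a mollification of $A_1$ is almost constant along streamlines.

In the sense of distributions in $\Omega$,
\[
\nabla\cdot(\nabla c_i+\nu_ic_i\nabla\phi-\alpha_ic_iu)=m_i.
\]
Here $m_i=0$ if $L=\infty$. If $L<\infty$, then $m_i$ is the measure on $\partial B_L$ whose density is minus the radial derivative $\partial_{|x|}a_i$, taken from inside. Fatou's lemma along the radii and \eqref{level} give
\[
\int_{\partial B_L}|\partial_{|x|}a_i|\le\liminf_{\lambda\to0}\frac1\lambda\int_{\{|a_i|\le\lambda\}}|\nabla a_i|^2\le C.
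\]
Divide the equation for $c_i$ by $|\nu_i|$, add, and substitute $c_2=c_1-\rho$ in the convection term. The result is
\[
\Big(\sum_i\frac{\alpha_i}{|\nu_i|}\Big)u\cdot\nabla a_1=\nabla\cdot\Big(\sum_i\frac{\nabla a_i}{|\nu_i|}+\rho\nabla\phi+\frac{\alpha_2}{|\nu_2|}\rho u\Big)-\sum_i\frac{m_i}{|\nu_i|}.
\]
Recall that $|\nabla\phi|\le C(1+|E|)$. Divide by $(1+|E|)(1+|v(\xi)|)$, rescale, and multiply by $r$. In $\mathcal D'$ we obtain the planar identity
\begin{equation}\label{transport}
\nabla^\perp\Psi\cdot\nabla A_1=R^{-1}(\operatorname{div}F+m),
\end{equation}
where the measure $m$ has total variation at most $C$ and
\[
|F|\le Cr\big(|\nabla A_1|+|\nabla A_2|+|P|(1+|V|)\big).
\]
In particular $\|F\|_{L^1(\mathcal D')}\preceq1$.

Let $\chi$ be a standard planar mollifier of radius $R^{-1/2}$, and let $\tilde A=\chi*A_1$ on $\mathcal D$. The difference between $\nabla^\perp\Psi\cdot\nabla\tilde A$ and $\chi*(\nabla^\perp\Psi\cdot\nabla A_1)$ at the point $y$ is
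\[
\int\chi(y')\big(\nabla^\perp\Psi(y)-\nabla^\perp\Psi(y-y')\big)\cdot\nabla A_1(y-y')\,dy'.
\]
Its norm in $L^1(\mathcal D)$ is at most $R^{-1/2}\|\nabla^2\Psi\|_{L^2(\mathcal D')}\|\nabla A_1\|_{L^2(\mathcal D')}$. Hence \eqref{poly} and \eqref{transport} give
\begin{equation}\label{along}
\|\nabla^\perp\Psi\cdot\nabla\tilde A\|_{L^1(\mathcal D)}\preceq R^{-1/2}.
\end{equation}
Since $A_1-A_2=P/R$, \eqref{poly} also gives $\|A_i-\tilde A\|_{L^2(\mathcal D)}\preceq R^{-1/2}$ for $i=1,2$. Thus the Lipschitz function $\Theta=\sum_i(A_i-\tilde A)^2$ satisfies
\begin{equation}\label{Theta}
\|\Theta\|_{W^{1,1}(\mathcal D)}\preceq R^{-1/2}.
\end{equation}

\noindent{\bf Step 2.} We select a family of closed curves on which $\tilde A$ varies little.

Streamlines need not be closed, so we use the level curves of
\[
\Phi=\exp(-|y|/\Lambda)\,|\Psi|.
\]
If $|y|\ge\Lambda^{3/2}$, then \eqref{log} gives $\Phi\le C|y|^3\exp(-|y|^{1/3})$. If $|y|\le\Lambda^{3/2}$ and $r\le\Lambda^{-1}$, it gives $\Phi\le C\Lambda^{-2}\log\Lambda$. So $\{\Phi\ge\Lambda^{-1}\}\subset\mathcal D$ for large $\Lambda$. On $\{\Lambda^{-1}<\Phi<2\Lambda^{-1}\}$, the function $\Phi$ is $C^2$, $|\nabla\Phi|\preceq1$, and
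\[
|\nabla^\perp\Phi\cdot\nabla\tilde A|\le|\nabla^\perp\Psi\cdot\nabla\tilde A|+2\Lambda^{-2}|\nabla\tilde A|.
\]
Apply the coarea formula and Sard's theorem, together with \eqref{sublinear}, \eqref{along} and \eqref{Theta}. We find a regular value $\tau\in(\Lambda^{-1},2\Lambda^{-1})$ such that $\Gamma=\{\Phi=\tau\}$ satisfies
\begin{equation}\label{Gamma}
\mathcal H^1(\Gamma)\preceq1,\qquad\int_\Gamma(\Theta+|\partial_\ell\Theta|)\preceq R^{-1/2},\qquad\int_\Gamma|\partial_\ell\tilde A|\le C\Lambda^{-1/6}+\Lambda^kR^{-1/2}.
\end{equation}
Here $\partial_\ell$ is the derivative with respect to arc length.

The set $\Gamma$ is a finite, possibly empty, union of disjoint Jordan curves. By convexity, the regions that they enclose lie in $\mathcal D$. These regions cover $\{\Phi>\tau\}$. Indeed, the common exterior of the curves in $\Pi$ is connected and unbounded and does not meet $\Gamma$, so $\Phi<\tau$ there.

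\medskip
\noindent{\bf Step 3.} We estimate the charge enclosed by the curves.

Call a curve \emph{short} if its length is less than $R^{-1/8}$, and \emph{long} otherwise. By the isoperimetric inequality, the short curves enclose a total area of at most $R^{-1/8}\mathcal H^1(\Gamma)\preceq R^{-1/8}$. By \eqref{poly}, the integral of $|P|$ over the corresponding solids of revolution is $\preceq R^{-1/16}$.

The number of long curves is $\preceq R^{1/8}$. On a long curve $\mathcal C$, \eqref{Gamma} gives
\[
\sup_{\mathcal C}\Theta\le R^{1/8}\int_{\mathcal C}\Theta+\int_{\mathcal C}|\partial_\ell\Theta|\preceq R^{-3/8}.
\]
So on $\mathcal C$ both $A_1$ and $A_2$ take values in one interval $J_{\mathcal C}$, with
\[
|J_{\mathcal C}|\le\int_{\mathcal C}|\partial_\ell\tilde A|+\Lambda^kR^{-3/16}.
\]
By Lemma \ref{basic}(2), $[A_1,A_2]\subset J_{\mathcal C}$ throughout the solid torus bounded by $\mathcal C$. The union $J$ of these intervals satisfies
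\[
|J|\le C\Lambda^{-1/6}+\Lambda^kR^{-1/16}.
\]
By \eqref{level}, the integral of $P^2$ over the union of these tori is at most $C|J|$.

Since $\Lambda\ge T$, we have $B_T\cap\{|\Psi|>6/\Lambda\}\subset\{\Phi>\tau\}$. Therefore, for some absolute constant $k$,
\[
\int_{B_T\cap\{|\Psi|>6/\Lambda\}}|P|\,dy\le C_T\big(\Lambda^{-1/6}+\Lambda^kR^{-1/16}\big)^{1/2}+\Lambda^kR^{-1/16}.
\]
Choose $\Lambda=R^{1/(16(k+1))}$. The right side is then at most $C_T\Lambda^{-1/12}$. The lemma follows with $\gamma=1/(192(k+1))$.
\end{proof}

The first consequence is a power rate in regions where the velocity stays away from zero.

\begin{lem}\label{flush}
Let $\mu,\theta\in(0,1]$, and let $\xi=(R,z_0)$ with $R\ge1$. If $|v_3|\ge\mu$ on $[\theta R,R]\times[z_0-R,z_0+R]$, then
\[
\delta(\xi)\le C_\mu(\theta+R^{-1})^{\gamma/6}.
\]
\end{lem}

\begin{proof}
Let $\theta'=\max\{\theta,R^{-\gamma/2}\}$. Every point $\xi'$ of $[\theta'R,R]\times[z_0-R,z_0+R]$ satisfies $d(\xi,\xi')\le1+\log(1/\theta')$. By \eqref{osc},
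\[
1+|v(\xi)|\le|v_3(\xi')|+C/\theta'\le\frac{C}{\mu\theta'}|v_3(\xi')|.
\]
Thus $|V_3|\ge\mu\theta'/C$ on $[\theta',1]\times[-1,1]$, and $V_3$ has constant sign there. Since $\partial_r\Psi=rV_3$, the volume of $B_1\cap\{|\Psi|\le R^{-\gamma}\}$ is at most
\[
C\theta'^2+\frac{CR^{-\gamma}}{\mu\theta'}\le C_\mu(\theta^2+R^{-\gamma/2}).
\]
Recall that $\delta(\xi)=\int_{B_1}|P|$. Use $\|P\|_{3/2,\infty}\le C$ on this set, and Lemma \ref{key} on the rest of $B_1$.
\end{proof}

The second consequence needs no lower bound for the velocity, but it gives no rate.

\begin{lem}\label{liouville}
Let $\ep(R)$ be the supremum of $N(r,z)$ over all admissible solutions and all $r\ge R$, $z\in\R$. Then $\ep(R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Take any sequence of admissible solutions, and points $\xi_j=(R_j,z_j)$ with $R_j\to\infty$. It suffices to show that $N(\xi_j)\to0$ along a subsequence. Rescale the $j$-th solution at $\xi_j$. After passing to a subsequence, we have
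\[
\lambda_{E_j}\to\lambda,\qquad|v_j(\xi_j)|\to\ell\in[0,\infty],\qquad P_j\rightharpoonup P\quad\text{in }L^{4/3}_{\rm loc}(\R^3).
\]
The limit $P$ lies in $L^{3/2,\infty}(\R^3)$, and it lies in $L^2_{\rm loc}(\Pi)$ by \eqref{L2}. By Morrey's inequality and \eqref{log}, we may also assume that $V_j\to V$ and $\Psi_j\to\Psi$ locally uniformly in $\Pi$, where $\Psi=\int_0^rV_3\,s\,ds$. Lemma \ref{key} implies
\begin{equation}\label{PPsi}
P=0\quad\text{a.e. on }\{\Psi\ne0\}.
\end{equation}

The error in \eqref{field2} has norm $O(R_j^{-1/2})$ in $L^2$ after rescaling. Convolution with $\mathcal K$ is compact from $L^{4/3}(B_T)$ to $L^1_{\rm loc}$, and $\int_{|y|>T}|P_j||y|^{-2}dy\le C/T$. Hence
\begin{equation}\label{gradlimit}
(1+|v_j(\xi_j)|)\nabla V_j\to\lambda\,\mathcal K*P\quad\text{in }L^1_{\rm loc}(\R^3).
\end{equation}
The norm of the left side in $L^1(B_3)$ is $N(\xi_j)$. So we may assume that $\lambda\ne0$, and we must show that $P=0$.

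If $\ell=\infty$, then $V$ is a constant unit vector. By symmetry $V=\pm e_3$. Thus $\Psi=\pm r^2/2$, and $P=0$ by \eqref{PPsi}.

Suppose that $\ell<\infty$. Then $\nabla V=\lambda'\mathcal K*P$ with $\lambda'=\lambda/(1+\ell)\ne0$. The azimuthal component of $\curl V$ is $\omega=-\lambda'\partial_rW$, where $W$ is the Newton potential of $P$. So $\omega\in L^{3,\infty}(\R^3)\cap H^1_{\rm loc}(\Pi)$, and $q=\omega/r$ satisfies
\begin{equation}\label{qeq}
\partial_r(r^3\partial_rq)+\partial_z(r^3\partial_zq)=\lambda'r^2\partial_rP\quad\text{in }\Pi.
\end{equation}
The gradient of a Sobolev function vanishes a.e. on its zero set. Apply this to $\Psi$, $V$ and $q$ in turn. It shows that $q=0$ and $\nabla q=0$ a.e. on $\{\Psi=0\}$. With \eqref{PPsi}, we conclude that
\[
Pq=0\quad\text{and}\quad P\nabla q=0\qquad\text{a.e. in }\Pi.
\]
Test \eqref{qeq} with $\varphi\,q/\sqrt{q^2+s^2}$, where $s>0$ and $0\le\varphi\in C_c^\infty(\Pi)$. The right side gives zero. Dropping a nonnegative term and letting $s\to0$, we obtain
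\[
\int_\Pi r^3\,\nabla|q|\cdot\nabla\varphi\,dr\,dz\le0.
\]
Regard $r$ as the radial variable of $\R^4$. Then $|q|$ is subharmonic in $\R^5\setminus\{r=0\}$.

To remove the axis, multiply a test function supported in $\{|z|<T\}$ by a cutoff that vanishes for $r<s$ and equals $1$ for $r>2s$. The resulting error is at most a constant times
\[
s^{-2}\int_{\{r<2s,\,|z|<T\}}|q|r^3\,dr\,dz\le Cs^{-1}\int_{\{r<2s,\,|z|<T\}}|\omega|\,dy\le C_Ts^{1/3}.
\]
So $|q|$ is subharmonic in all of $\R^5$. Its mean over the ball of radius $T$ about the origin is at most
\[
CT^{-4}\int_{B_T}|\omega|\,dy\le CT^{-2}.
\]
The mean value inequality now gives $q=0$. By \eqref{qeq}, $\partial_rP=0$. Since $P\in L^{3/2,\infty}(\R^3)$, it follows that $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{far-thm}]
Fix $\mu\in(0,1]$ and $R\ge1$. For an admissible solution, put
\[
\Pi_R=\{r\ge R\},\qquad\mathcal Z=\{\xi\in\Pi_R:|v_3(\xi)|\le\mu\},\qquad D(\xi)=d(\xi,\mathcal Z).
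\]
If $\mathcal Z$ is empty, we set $D=\infty$.

For $\xi=(r,z)\in\Pi_R$, let $\theta=\max\{R/r,\exp(2-D(\xi))\}$. Suppose that $\theta<1$. Then the rectangle $[\theta r,r]\times[z-r,z+r]$ lies in $\Pi_R$ and within distance $1+\log(1/\theta)<D(\xi)$ of $\xi$. So it does not meet $\mathcal Z$, and Lemma \ref{flush} gives
\[
\delta(\xi)\le C_\mu\big(\exp(-D(\xi))+R/r\big)^{\gamma/6}.
\]
If $\theta\ge1$, the same bound follows from $\delta\le C$. Since $D(2^jr,z)\ge D(\xi)-j\log2$, \eqref{Ndelta} shows that $N(\xi)$ obeys this bound as well. We also have $N(\xi)\le\ep(R)$. Insert the geometric mean of the two bounds into \eqref{osc}. With $\gamma'=\gamma/120$, we get
\begin{equation}\label{step}
|v(\xi')-v(\xi)|\le C_\mu\ep(R)^{1/20}\big(\exp(-\gamma'D(\xi))+(R/r)^{\gamma'}\big)\quad\text{if }\xi\in\Pi_R,\ d(\xi,\xi')\le1.
\end{equation}

Along a hyperbolic geodesic with a suitable arc length parameter $s$, either $r=r_*/\cosh s$ or $r=r_*\exp(\pm s)$. Hence $\Pi_R$ is geodesically convex. Moreover, if the points $(r_j,z_j)$ are spaced at unit distance along a geodesic segment in $\Pi_R$, then each strip $2^kR\le r<2^{k+1}R$ contains a bounded number of them. Thus
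\begin{equation}\label{geo}
\sum_j(R/r_j)^{\gamma'}\le C.
\end{equation}

If $\mathcal Z$ is empty, join any two points of $\Pi_R$ by a geodesic and sum \eqref{step} along it. By \eqref{geo}, the values of $v$ at the two points differ by at most $C_\mu\ep(R)^{1/20}$.

If $\mathcal Z$ is not empty, join $\xi\in\Pi_R$ to a nearest point $\xi_0\in\mathcal Z$ by a geodesic. At the point of this segment with distance $j$ from $\xi_0$, we have $D=j$. Summing \eqref{step} gives $|v_3(\xi)|\le\mu+C_\mu\ep(R)^{1/20}$.

In both cases,
\[
\osc_{\Pi_R}v_3\le2\mu+C_\mu\ep(R)^{1/20}.
\]
By \eqref{infty}, $-U/(1+|E|)$ is a limit of values of $v_3$ on $\Pi_R$. By \eqref{osc}, $|v_r|\le C\ep(R)^{1/10}$ on $\Pi_R$. So \eqref{modulus} holds with
\[
\varpi(R)=C\ep(R)^{1/10}+\inf_{0<\mu\le1}\big(2\mu+C_\mu\ep(R)^{1/20}\big).
\]
This tends to zero by Lemma \ref{liouville}. Finally, $v$ vanishes on $K$ and $\|\nabla v\|_\infty\le C$. Together with \eqref{modulus} for $R=1$, this gives \eqref{speed}.
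\end{proof}

\section{Traveling wave solutions}

We now construct traveling wave solutions and determine their behavior in strong fields.

\subsection{Proof of Theorem C}

We prove a slightly more precise statement, which will also be used for Theorem D.

\begin{tm}\label{exist-thm}
Fix $E\in\R$ and $\eta\in(0,\infty]$. Suppose that, for all sufficiently large finite $L$ and all $t\in[0,1]$, no admissible solution with parameters $(E,L,t)$ has $\|\rho\|_2=\eta$. Then there is a traveling wave solution with $\|\rho\|_2\le\eta$.
\end{tm}

Fix $L<\infty$, and let $\mathcal X$ be the space of axisymmetric functions in $C(\overline{\Omega_L})$, extended by zero. Given $\rho\in\mathcal X$ and $t\in[0,1]$, we solve three linear problems in turn.

First, solve $-\Delta\phi=\kappa\rho$ in $\Omega$, with $\partial_n\phi=-t\sigma$ and $\phi+Ez\to0$ at infinity. Second, solve the Stokes system in $\Omega$ with force $-\kappa\rho\nabla\phi$, with $u=0$ on $\partial K$ and $u\to-Ue_3$ at infinity. Since $\beta>0$, exactly one value of $U$ satisfies \eqref{force}. Third, put $b=\nu_i\nabla\phi-\alpha_iu$ and solve
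\begin{equation}\label{linear}
\begin{cases}
\nabla\cdot(\nabla c_i+bc_i)=0&\text{in }\Omega_L,\\
(\nabla c_i+bc_i)\cdot n=0&\text{on }\partial K,\\
c_i=1&\text{on }\partial B_L.
\end{cases}
\end{equation}
Define $\mathcal T_t(\rho)=c_1-c_2$.

\begin{lem}\label{map}
The map $(t,\rho)\mapsto\mathcal T_t(\rho)$ is well defined, continuous and compact from $[0,1]\times\mathcal X$ to $\mathcal X$. Every fixed point of $\mathcal T_t$ gives an admissible solution with parameters $(E,L,t)$.
\end{lem}

\begin{proof}
For each finite $q>3$, the functions $\phi$ and $u$ depend continuously on $(t,\rho)$ in $W^{2,q}(\Omega_L)$, and they are bounded on bounded sets. So $b$ depends continuously and compactly on $(t,\rho)$ in $C(\overline{\Omega_L})$.

Problem \eqref{linear} is Fredholm of index zero in $H^1(\Omega_L)$. Its adjoint is
\[
-\Delta\zeta+b\cdot\nabla\zeta=g\ \text{ in }\Omega_L,\qquad\partial_n\zeta=0\ \text{ on }\partial K,\qquad\zeta=0\ \text{ on }\partial B_L.
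\]
The adjoint obeys the maximum principle, so both problems are uniquely solvable. If $g\ge0$ is smooth, then $\zeta\ge0$ and
\[
\int_{\Omega_L}c_ig=-\int_{\partial B_L}\partial_{|x|}\zeta\ge0.
\]
Hence $c_i\ge0$. By uniqueness, $c_i$ is axisymmetric.

The solution $c_i\in H^1$ depends continuously on $b\in C(\overline{\Omega_L})$. It is therefore bounded in $H^1$ when $\rho$ stays in a bounded set. Moreover, $\nabla\cdot b=-\nu_i\kappa\rho$, and the condition on $\partial K$ reads $\partial_nc_i=\nu_it\sigma c_i$. Elliptic estimates then bound $c_i$ in $W^{2,q}(\Omega_L)$. This proves compactness and continuity.

At a fixed point, $\rho$ is Lipschitz on $\overline\Omega$, and Schauder estimates give the required regularity. The strong maximum principle and Hopf's lemma give $c_i>0$ on $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist-thm}]
{\bf Step 1.} We solve the truncated problem for large $L$. By \eqref{ion1}, there is $M$ such that all admissible solutions have $\|\rho\|_\infty<M$. Put
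\[
\mathcal O=\{\rho\in\mathcal X:\|\rho\|_\infty<M,\ \|\rho\|_2<\eta\}.
\]
By hypothesis, no $\mathcal T_t$ has a fixed point on $\partial\mathcal O$.

At $t=0$, deform the map further by replacing $(\nu_i,\alpha_i)$ with $(s\nu_i,s\alpha_i)$, $0\le s\le1$. For $s>0$, \eqref{first} shows that $\rho=0$ is the only possible fixed point. For $s=0$, the map is identically zero. Thus the Leray--Schauder degree of $I-\mathcal T_1$ on $\mathcal O$ equals $1$. So there is an admissible solution with parameters $(E,L,1)$ and $\|\rho\|_2<\eta$.

\smallskip
\noindent{\bf Step 2.} We let $L\to\infty$. By Theorem \ref{ion-thm}, Lemma \ref{fields} and Theorem \ref{far-thm}, the quantities $c_i$, $\nabla\phi$, $u$ and $U$ are bounded independently of $L$. Normalize $\phi$ and $p$ at one point. By local elliptic estimates, a subsequence converges, with $c_i,\phi,u$ converging in $C^2_{\rm loc}(\overline\Omega)$, $p$ in $C^1_{\rm loc}(\overline\Omega)$, and $U$ in $\R$. The limit is a smooth axisymmetric solution of \eqref{main}, \eqref{bc} and \eqref{force}, with $c_i\ge0$ and $\|\rho\|_2\le\eta$. It inherits \eqref{ion2}, \eqref{field1} and \eqref{modulus}.

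It remains to check \eqref{infty}. The equation for $c_i$ has bounded coefficients, so $c_i$ is uniformly Lipschitz. Thus $c_i-1$, $\nabla\psi$ and $\nabla u$ are uniformly continuous and belong to $L^{3,\infty}$. Hence they tend to zero at infinity, and in particular $\nabla\phi\to-Ee_3$.

Fix $R\ge1$. A point with $r<R$ and $|z|>1$ is joined to $\{r=R\}$ by a radial segment in $\Omega$ of length at most $R$. Since $\nabla u\to0$, \eqref{modulus} gives
\[
\limsup_{|x|\to\infty}|u(x)+Ue_3|\le(1+|E|)\varpi(R).
\]
Letting $R\to\infty$ proves \eqref{infty}. Finally, $c_i>0$ by the strong maximum principle and Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem \ref{exist-thm} with $\eta=\infty$.
\end{proof}

\subsection{Proof of Theorem D}

In this subsection $K=\overline{B_1}$. Let $\varrho=|x|$, let $\vartheta$ be the angle between $x$ and $e_3$, and let $e_\varrho,e_\vartheta$ be the corresponding unit vectors. Then $\phi_*=(\varrho+\frac1{2\varrho^2})\cos\vartheta$, and
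\begin{align*}
H&=\Big(1-\frac1{\varrho^3}\Big)\cos\vartheta\,e_\varrho-\Big(1+\frac1{2\varrho^3}\Big)\sin\vartheta\,e_\vartheta,\\
w&=\Big(1-\frac3{2\varrho}+\frac1{2\varrho^3}\Big)\cos\vartheta\,e_\varrho-\Big(1-\frac3{4\varrho}-\frac1{4\varrho^3}\Big)\sin\vartheta\,e_\vartheta.
\end{align*}
These formulas show that
\begin{equation}\label{sphere}
w\cdot H\ge0,\qquad|H|\ge\tfrac12\min\{\varrho-1,1\}\qquad\text{in }\Omega.
\end{equation}

We need two lemmas. The first says that the flow is close to the unscreened one if the charge density is small. The second says that, in strong fields, a charge density below a fixed threshold must tend to zero.

\begin{lem}\label{close}
There is a nondecreasing function $\varpi_1$, with $\varpi_1(s)\to0$ as $s\to0$, with the following property. For every admissible solution with $|E|\ge1$, the field $h=\frac uE+\frac{tQ}{6\pi}w$ satisfies
\[
\Big|\frac UE-\frac{tQ}{6\pi}\Big|+\|h\|_{W^{1,\infty}(\Omega)}\le\varpi_1(\|\rho\|_2),\qquad|h|\le\varpi_1(\|\rho\|_2)\,|H|.
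\]
\end{lem}

\begin{proof}
Extend $h$ by zero to $K$. By \eqref{field3}, $\|\nabla h\|_\infty\le C\|\rho\|_2^{1/3}$. By Theorem \ref{far-thm}, the oscillation of $h$ on $\{r\ge R\}$ is at most $4\varpi(R)+C/R$. Every point of $\R^3$, including the origin, lies within distance $R$ of this set. Hence
\[
\|h\|_\infty\le\inf_{R\ge1}\big(CR\|\rho\|_2^{1/3}+4\varpi(R)+C/R\big).
\]
The right side tends to zero with $\|\rho\|_2$. Letting $|x|\to\infty$ gives the bound for $U$. The last assertion follows from \eqref{sphere}, because $h=0$ on $\partial K$.
\end{proof}

\begin{lem}\label{strip}
There is $\eta_0>0$ with the following property. If a sequence of admissible solutions satisfies
\[
|E_j|\to\infty,\qquad L_j\to\infty,\qquad\|\rho_j\|_2\le\eta_0,
\]
where $L_j=\infty$ is allowed, then $\|\rho_j\|_2+\|a_{1,j}\|_6+\|a_{2,j}\|_6\to0$.
\end{lem}

\begin{proof}
Choose $\eta_0$ so that $\alpha_i\varpi_1(\eta_0)\le|\nu_i|/2$ for $i=1,2$. It is enough to prove the assertion along a subsequence. By the estimates of Section 2, we may assume that
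\[
t_j\to t,\qquad u_j/E_j\to\bar v\ \text{ in }C^1_{\rm loc}(\overline\Omega),\qquad a_{i,j}\rightharpoonup a_i\ \text{ in }H^1_{\rm loc}(\overline\Omega).
\]
The limits satisfy $a_i\in L^6\cap L^\infty$ and $\nabla a_i\in L^2$, and $\bar v$ is bounded by \eqref{speed}. The traces of $a_{i,j}$ converge strongly in $L^1(\partial K)$. By \eqref{ion1} and \eqref{sob}, it therefore suffices to prove that
\begin{equation}\label{trace}
a_1=a_2=0\quad\text{on }\partial K.
\end{equation}

By \eqref{field1}, $\nabla\phi_j/E_j\to-H$ uniformly. Divide the ionic and Stokes equations by $E_j$ and pass to the limit. With $b_i=\alpha_i\bar v+\nu_iH$, we obtain
\begin{equation}\label{limit}
b_i\cdot\nabla a_i=0,\qquad-\Delta\curl\bar v=\kappa\nabla(a_1-a_2)\times H\qquad\text{in }\Omega.
\end{equation}
The fields $b_i$ are bounded, divergence free and tangent to $\partial K$. We assume that $Q\ge0$. If $Q<0$, the roles of the two species are exchanged.

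\smallskip
\noindent{\bf Step 1.} We show that $a_2=0$. By \eqref{sphere} and Lemma \ref{close},
\[
b_2\cdot H\le-\tfrac12|\nu_2||H|^2<0\quad\text{in }\Omega.
\]
For $s>0$, the function $\zeta=(|a_2|-s)_+$ is integrable and satisfies $\nabla\cdot(\zeta b_2)=0$. Test this identity with $\phi_*\chi(x/T)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ on $B_1$. The term containing $\nabla\chi$ is at most $C\int_{|x|>T}\zeta$. Letting $T\to\infty$ gives $\int\zeta\,b_2\cdot H=0$. Hence $\zeta=0$ for every $s>0$, and so $a_2=0$.

\smallskip
\noindent{\bf Step 2.} We show that $a_1=0$ on $\partial K$. The field $b_1$ may have closed streamlines, so a different argument is needed. Let $\Psi_1$ be the stream function of $b_1$ that vanishes on the axis and on $\partial K$. Then $|\Psi_1|\le Cr^2$. The first equation of \eqref{limit} says that $\nabla\Psi_1\times\nabla a_1=0$.

Choose smooth functions $f_k:\R\to[0,1]$ that vanish on $[-1/k,1/k]$ and converge pointwise to $1$ on $\R\setminus\{0\}$. The field $f_k(\Psi_1)\nabla a_1$ is curl free and lies in $L^2$. Since $\Omega$ is simply connected, it equals $\nabla W_k$ for some $W_k\in L^6(\Omega)$.

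For small $s>0$, $\nabla W_k$ vanishes on the set
\[
\Omega\cap\big(\{r<s\}\cup\{\varrho<1+s\}\big).
\]
This set is connected and has infinite volume. Hence $W_k=0$ there, and in particular on $\partial K$. Let $S=\{\Psi_1=0\}$. By \eqref{sob}, the functions $W_k$ converge to a function $W\in L^6$ with
\[
\nabla W=1_{\Omega\setminus S}\nabla a_1,\qquad W=0\quad\text{on }\partial K.
\]

It remains to show that $Y=a_1-W$ vanishes. Almost everywhere on $S$ we have $b_1=0$, and therefore $\alpha_1\curl\bar v=\curl b_1=0$. By \eqref{limit}, $\curl\bar v\in H^2_{\rm loc}(\Omega)$, so $\Delta\curl\bar v=0$ a.e. on $S$ as well. Since $a_2=0$, \eqref{limit} gives $\nabla a_1\times H=0$ a.e. on $S$. As $\nabla Y=1_S\nabla a_1$, we conclude that
\[
\nabla Y\times\nabla\phi_*=0\quad\text{a.e. in }\Omega.
\]
Use $\varrho$ and $s=\phi_*$ as coordinates in the meridian section of $\Omega$. They range over
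\[
\Big\{\varrho>1,\ |s|<\varrho+\frac1{2\varrho^2}\Big\},
\]
and the last identity reads $\partial_\varrho Y=0$. For each $s$, the admissible values of $\varrho$ form a half-line. So $Y$ depends only on $s$. The volume element is $2\pi\varrho^2(\varrho+\frac1{2\varrho^2})^{-1}d\varrho\,ds$, whose integral in $\varrho$ diverges. Since $Y\in L^6$, it follows that $Y=0$. Thus $a_1=W$, and \eqref{trace} is proved.
\end{proof}

\begin{proof}[Proof of Theorem D]
(1) By Lemma \ref{strip}, there is $E_0$ such that no admissible solution with $|E|\ge E_0$ and $L\ge E_0$ has $\|\rho\|_2=\eta_0$. For each $E$ with $|E|\ge E_0$, Theorem \ref{exist-thm} then gives a traveling wave solution with $\|\rho\|_2\le\eta_0$. For $|E|<E_0$, take any solution given by Theorem C.

Apply Lemma \ref{strip} again, now with $L=\infty$. It shows that $\|\rho\|_2+\|c_i-1\|_6\to0$ as $|E|\to\infty$. The other two limits in \eqref{wien} follow from Lemma \ref{close}.

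(2) By \eqref{ion1}, there is $t_0\in(0,1]$ such that every admissible solution with $t\le t_0$ has $\|\rho\|_2\le\eta_0$. Lemmas \ref{strip} and \ref{close} therefore apply to every family of traveling wave solutions with surface charge $t\sigma$.
\end{proof}

\end{document}
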